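\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\head}[1]{\vspace{.3cm}\noindent\textbf{#1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf The Komar integral in stringless NUT spacetimes\\[.3cm]
and black holes with a single Killing vector}

\vspace{1cm}
{\bf Abstract}
\end{center}
\begin{quotation}
{\small In Misner's stringless Taub--NUT spacetime, the hypersurfaces used in
Komar integrals contain strings whose charges depend on the hypersurface. We
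compute these integrals for arbitrary string configurations in stationary vacuum
spacetimes with any number of non-rotating, non-degenerate horizons, without
assuming axial symmetry. The sum of the string terms does not depend on the
hypersurface. The Smarr formula and the first law need only one Misner charge,
conjugate to the inverse period of time. We then prove that non-axisymmetric
spacetimes of this kind exist: NUT black holes can rest at the center and the
vertices of any regular polygon or polyhedron, with neither struts nor strings.
These solutions have exactly one Killing vector. Some are asymptotically flat,
with positive mass and zero total NUT charge.}
\end{quotation}

\head{1. Introduction.} The Taub--NUT metric \cite{TNUT} describes a black hole
with mass $M$ and gravitomagnetic (NUT) charge $N$:
\begin{equation}\label{eq:TN}
\begin{gathered}
ds^{2}=\lambda(dt+A)^{2}-\lambda^{-1}dr^{2}-(r^{2}+N^{2})d\Omega_{(2)}^{2}\,,\\
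\lambda=\frac{r^{2}-2Mr-N^{2}}{r^{2}+N^{2}}\,,\qquad
A=2N(\cos\theta+s)\,d\varphi\,.
\end{gathered}
\end{equation}
Its horizon lies at $r_{+}=M+\sqrt{M^{2}+N^{2}}$. No value of the constant $s$
makes $A$ regular on both halves of the axis, and the singular halves are the
Misner strings. Misner removed them by reading $dt+A$ as a connection on a circle
bundle, at the price of giving $t$ the period $8\pi N$ \cite{Misner}.

If the strings are kept, there is a consistent thermodynamics \cite{HKM} in which
the Komar integrals over tubes around them add two terms to the Smarr formula
\cite{BGHK}:
\begin{equation}\label{eq:BGHK}
M=2(TS+\psi_{+}\mathcal{N}_{+}+\psi_{-}\mathcal{N}_{-})\,,\qquad
\psi_{\pm}\mathcal{N}_{\pm}=-\frac{(1\pm s)N^{2}}{4r_{+}}\,.
\end{equation}
Barbagallo, Cerdeira, G\'omez-Fayr\'en and Ort\'{\i}n \cite{BCGO} showed that the
same formula holds in Misner's spacetime, because the strings reappear in the
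hypersurface of integration. They treated three hypersurfaces, corresponding to
$s=0,\pm1$, found different charges and potentials, and concluded that the
hypersurfaces are physically inequivalent.

Here we extend their calculation to strings of any number, shape and strength,
and to spacetimes with several horizons and no symmetry besides stationarity.
Only the distribution of the total among the strings turns out to depend on the
hypersurface (Result~A, Sections~2 and~3). Dropping axial symmetry would gain
little if all these spacetimes were axisymmetric. Our main result is that they
are not (Result~B, Sections~4--7).

Several ingredients come from earlier work. The twist potential has long been
used to obtain Smarr-type formulas \cite{GH,BMG}. Cl\'ement and Gal'tsov expressed
the mass of an axial string through it and gave a first law for collinear systems
\cite{CG}. Other forms of the first law for single black holes, and analyses of
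their Komar fluxes, can be found in Refs.~\cite{AE,GK}. The work closest to
Result~B is that of Bossard, Nicolai and Stelle \cite{BNS}. They defined Komar
charges on circle bundles and found regular \emph{collinear} equilibria of NUT
black holes by applying an Ehlers rotation to Weyl solutions with masses of both
signs. The balanced gravimagnetic dipole \cite{Clement} is also axisymmetric. As
far as we know, no regular non-axisymmetric vacuum equilibrium of NUT black holes
has been found before.

Without axial symmetry the Weyl and inverse-scattering methods are unavailable,
and we use gluing instead. Small black holes have been glued along geodesics in
Ref.~\cite{Hintz}, and into static spacetimes with a positive cosmological
constant in Refs.~\cite{dS1,dS2}. The axisymmetric part of the kernel that we
compute in Section~5 also appears in the latter setting \cite{dS2}.

\head{2. The Komar integral on an arbitrary hypersurface.} We set $G_{N}=1$ and
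consider metrics
\begin{equation}\label{eq:metric}
ds^{2}=\lambda(dt+A)^{2}-g\,,\qquad g=\lambda^{-1}\gamma\,,\qquad k=\partial_{t}\,.
\end{equation}
Here $dt+A$ is a smooth connection on a circle bundle, $t\sim t+\beta$, over the
interior of a simply connected 3-manifold $B$, and $\lambda>0$ there. The manifold
$B$ is the union of a compact set and one Euclidean end, and it has boundary
components $H_{i}$. With $\star$ and $\Delta$ referring to $\gamma$, the vacuum
equations for $F=dA$ and the twist potential $\chi$ are
\begin{equation}\label{eq:vac}
F=-\lambda^{-2}\star d\chi\,,\qquad
\Delta\ln\lambda=-\lambda^{-2}|d\chi|^{2}\,,\qquad
\Ric(\gamma)=\frac{d\lambda^{2}+d\chi^{2}}{2\lambda^{2}}\,.
\end{equation}
Define $\cE=\lambda+i\chi$ and $z=(1-\cE)/(1+\cE)$, and let
$\mathsf{p}=|dz|^{2}/(1-|z|^{2})^{2}$ be the Poincar\'e metric of the unit disk.
These equations, with $dF=0$, say that
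\begin{equation}\label{eq:R}
\cR\equiv\left(\mathsf{E}\,,\,-\tfrac12\tr\nabla dz\right)=0\,,\qquad
\mathsf{E}\equiv\Ric(\gamma)-2z^{*}\mathsf{p}\,.
\end{equation}
They are invariant under the Ehlers rotations $z\to e^{i\omega}z$ \cite{Ehlers}.

We call a solution a \emph{stringless NUT spacetime} if it satisfies two
conditions.
\begin{itemize}
\item[(H)] Each $H_{i}$ has a collar, with coordinate $\rho\geq0$, in which $g$,
$\lambda/\rho^{2}$ and local representatives of $A$ extend smoothly to $\rho<0$
and are invariant under $\rho\to-\rho$. On $H_{i}$, $g$ is positive definite and
$|d\sqrt{\lambda}|_{g}$ is a positive constant $\kappa_{i}$.
\item[(I)] At infinity, $\gamma=\delta+O(r^{-1-\epsilon})$ and
$\cE=1-2(M+iN)/r+O(r^{-1-\epsilon})$ for some $\epsilon>0$. These expansions can
be differentiated twice.
\end{itemize}
By (H), the metric extends smoothly across $\rho=0$ in the coordinates $\rho^{2}$
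and $t+\kappa_{i}^{-1}\ln\rho$. Thus $H_{i}$ is the base of a Killing horizon of
$k$ with surface gravity $\kappa_{i}$. Since
$d\chi=-\lambda^{3/2}\star_{g}F$, the twist potential is constant on $H_{i}$. We
orient $H_{i}$ by the normal pointing into $B$ and define
\begin{equation}
T_{i}=\frac{\kappa_{i}}{2\pi}\,,\qquad
S_{i}=\frac{\mathrm{Area}_{g}(H_{i})}{4}\,,\qquad
\Phi_{i}=\frac{\chi|_{H_{i}}}{2}\,,\qquad
N_{i}=-\frac{1}{8\pi}\oint_{H_{i}}F=\frac{c_{i}\beta}{8\pi}\,.
\end{equation}
The integers $c_{i}$ are the Chern numbers of the horizons, and $N=\sum_{i}N_{i}$.
For Taub--NUT, $\chi=-2N(r-M)/(r^{2}+N^{2})$ and $\Phi=-N/(2r_{+})$.

Choosing a hypersurface $t=0$ amounts to choosing a 1-form $A$ with $dA=F$ on the
complement of some strings.\footnote{We only use that the hypersurface is
transverse to $k$. It is spacelike where $|A|_{\gamma}<1/\lambda$, which cannot
hold throughout a neighborhood of a point on a string of non-zero strength.} We
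allow any finite set of disjoint, embedded, oriented strings. Each of them is
closed, or runs between horizons or infinity, meeting the horizons and the large
spheres transversally. Locally, $|A|_{g}$ must be bounded by a multiple of the
inverse $g$-distance to the strings. The strength $\ell_{a}$ of the $a$th string
is the limit of $\oint A$ over small right-handed loops around it. By Stokes'
theorem it is constant along the string, and
\begin{equation}\label{eq:Kirchhoff}
8\pi N_{i}=\sum_{a\ \text{leaving}\ H_{i}}\ell_{a}
-\sum_{a\ \text{entering}\ H_{i}}\ell_{a}\,.
\end{equation}
We do not require $\ell_{a}\in\beta\mathbb{Z}$, so that all the hypersurfaces of
Ref.~\cite{BCGO} are included. A string integral is taken over a tube whose normal
points away from the string. The tubes are shrunk first, and then the outer sphere
is sent to infinity.

\head{Result A.} \emph{In any stringless NUT spacetime and on any such
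hypersurface, the Komar form $\mathbf{K}[k]$ integrates to $M/2$ at infinity and
to $T_{i}S_{i}$ on $H_{i}$. Closed strings do not contribute, and the others give}
\begin{equation}\label{eq:string}
\int_{\text{string }a}\mathbf{K}[k]
=\frac{\ell_{a}}{8\pi}\left(\Phi_{\rm start}-\Phi_{\rm end}\right),
\qquad \Phi_{\infty}=0\,.
\end{equation}
\emph{Their sum is independent of the hypersurface:}
\begin{equation}\label{eq:total}
\sum_{a}\int_{\text{string }a}\mathbf{K}[k]=\sum_{i}\Phi_{i}N_{i}
=-\frac{1}{16\pi}\int_{B}\lambda^{-2}d\chi\wedge\star d\chi\,.
\end{equation}
\emph{With $\psi=1/\beta$ and $\mathcal{N}=\beta\sum_{i}\Phi_{i}N_{i}$, the Smarr
formula and, along smooth families, the first law are}
\begin{equation}\label{eq:laws}
M=2\Big(\sum_{i}T_{i}S_{i}+\psi\mathcal{N}\Big)\,,\qquad
\delta M=\sum_{i}T_{i}\,\delta S_{i}+\psi\,\delta\mathcal{N}\,.
\end{equation}

To prove this, dualize the exterior derivative of $k^{\flat}=\lambda(dt+A)$. With
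the usual normalization,
$16\pi\mathbf{K}[k]=\star d\ln\lambda+d\chi\wedge(dt+A)$. On the hypersurface,
therefore,
\begin{equation}
16\pi\mathbf{K}[k]=\mathbf{J}+d(\chi A)\,,\qquad
\mathbf{J}\equiv\star d\ln\lambda-\chi F=2\star_{g}d\sqrt{\lambda}-\chi F\,.
\end{equation}
The 2-form $\mathbf{J}$ does not involve the hypersurface. It is smooth on all of
$B$ and closed by Eq.~(\ref{eq:vac}). Its integral over a shrinking tube vanishes.
The integral of $d(\chi A)$ reduces to the two end circles of the tube, each of
which gives $\ell_{a}$ times the value of $\chi$ at that end. This is
Eq.~(\ref{eq:string}).

On a large punctured sphere the circles contribute $O(1/r)$, while
$\oint\mathbf{J}\to8\pi M$. On $H_{i}$ the pullback of $d\chi$ vanishes and
$\oint\star d\ln\lambda=16\pi T_{i}S_{i}$. The first equality in
Eq.~(\ref{eq:total}) follows from Eq.~(\ref{eq:Kirchhoff}), and the second from
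integrating $d(\chi F)$ over $B$. Finally, integrating $d\mathbf{J}=0$ gives the
Smarr formula with no reference to any hypersurface.

In Taub--NUT the two strings, oriented outwards, have $\ell_{\pm}=4\pi N(1\pm s)$,
and Eq.~(\ref{eq:string}) reproduces Eq.~(\ref{eq:BGHK}). Also,
$\psi=1/(8\pi N)$ and $\mathcal{N}=-4\pi N^{3}/r_{+}$ are the variables of
Ref.~\cite{HKM}. In general, Eq.~(\ref{eq:total}) shows that the total string term
is strictly negative unless the solution is static.

\head{3. The first law.} A smooth family is one whose collars and fields depend
smoothly on a parameter, and for which the expansions (I) can be differentiated
with respect to it. We denote that derivative by a dot. Varying the equation
$\tr\mathsf{E}=0$ and using Eq.~(\ref{eq:R}), we find that
\begin{equation}
\Theta=\dv\dot\gamma-d\tr\dot\gamma
-\lambda^{-2}(\dot\lambda\,d\lambda+\dot\chi\,d\chi)
\end{equation}
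has zero divergence. By (I), it has no flux at infinity.

Near a horizon we may use Gaussian coordinates of $g$ throughout the family. Up to
relative corrections $O(\rho^{2})$, we then have $\lambda=\kappa^{2}\rho^{2}$, and
the surfaces of constant $\rho$ are umbilic in $\gamma$. To the same accuracy
their mean curvature is $\mathsf{H}=2/(\kappa\rho^{2})$ and their area element is
$dS=\kappa^{2}\rho^{2}dS_{g}$. The standard formula for the variation of the mean
curvature, with $\mathsf{n}$ the unit normal and $\II$ the second fundamental
form, gives
\begin{equation}
\oint(\dv\dot\gamma-d\tr\dot\gamma)(\mathsf{n})\,dS
=-\oint\big(2\dot{\mathsf{H}}+\langle\II,\dot\gamma\rangle\big)dS
\;\longrightarrow\;-16\pi T\dot S\,,
\end{equation}
since the terms in $\dot\kappa$ cancel. The fluxes of the last two terms of
$\Theta$ tend to $-32\pi S\dot T$ and $-16\pi N_{i}\dot\Phi$. Hence
\begin{equation}
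\sum_{i}\big(T_{i}\dot S_{i}+2S_{i}\dot T_{i}+N_{i}\dot\Phi_{i}\big)=0\,.
\end{equation}
Subtracting this from the derivative of the Smarr formula leaves
$\dot M=\sum_{i}(T_{i}\dot S_{i}+2\Phi_{i}\dot N_{i}+N_{i}\dot\Phi_{i})$. The
integers $c_{i}$ cannot vary, so $\dot N_{i}=N_{i}\dot\beta/\beta$ and the last
two terms add up to $\psi\dot{\mathcal{N}}$. This completes the proof of Result~A.

\head{4. Black holes with a single Killing vector.} Let $e_{1},\dots,e_{n}$ be
unit vectors forming the vertices of a regular polygon ($n\geq3$) or of a regular
polyhedron centered at $e_{0}=0$. Let $G\subset O(3)$ be its symmetry group, and
put
\begin{equation}
\sigma=\sum_{j=2}^{n}\frac{1}{2|e_{1}-e_{j}|}\,.
\end{equation}

\head{Result B.} \emph{Fix $m>\sigma$ and integers $c_{0}$ and $c_{1}\neq0$. For
every sufficiently large $L$ there is a smooth stringless NUT spacetime whose base
is $\mathbb{R}^{3}$ minus $n+1$ balls centered at the points $Le_{j}$. The central
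ball has coordinate radius $m$ and Chern number $c_{0}$. The others have radius
$1$ and Chern number $c_{1}$. Every Killing vector of this spacetime is a constant
multiple of $k$. If $c_{0}=-nc_{1}$, then $N=0$ and $M>0$.}

\vspace{.3cm}
The idea is that distant holes with complex charges $q=M+iN$ and $q'$ attract with
a force proportional to $\mathrm{Re}(q\bar q')$, which can have either sign. We
give the outer holes charge $1$ and the central one charge $me^{i\alpha}$, and
adjust $\alpha\in[0,\pi]$ to balance the forces. A final Ehlers rotation will make
the NUT charges commensurate. In Sections 4--6 all fields are $G$-invariant and
all constants are independent of $L$ and $\alpha$.

\emph{The approximate solution.} Write $\cU=(\gamma,z)$ and $R_{j}=|x-Le_{j}|$.
Let $(m_{0},\alpha_{0})=(m,\alpha)$ and $(m_{j},\alpha_{j})=(1,0)$ for $j\geq1$.
Each of the fields
\begin{equation}
\cU_{j}=\left(dR_{j}^{2}+(R_{j}^{2}-m_{j}^{2})d\Omega_{(2)}^{2}\,,\;
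\frac{m_{j}e^{i\alpha_{j}}}{R_{j}}\right),\qquad R_{j}>m_{j}\,,
\end{equation}
is a rotated Schwarzschild solution of Eq.~(\ref{eq:R}). Let $R_{*}=4\max(m,1)$,
and let $\eta(R)$ be a smooth cutoff equal to $0$ for $R\leq R_{*}$ and to $1$ for
$R\geq2R_{*}$. With $\cU_{\rm flat}=(\delta,0)$, define
\begin{equation}
\bar\cU=\cU_{\rm flat}+\sum_{j}(\cU_{j}-\cU_{\rm flat})\prod_{i\neq j}\eta(R_{i})\,.
\end{equation}

\emph{Variables adapted to a horizon.} For the $j$th hole we trade $\cU$ for an
auxiliary Riemannian 4-metric $\sg_{j}$ and a function $f_{j}$:
\begin{equation}
z=e^{i\alpha_{j}}\frac{1-\cE_{j}}{1+\cE_{j}}\,,\qquad
\cE_{j}=\lambda_{j}+i\lambda_{j}^{2}f_{j}\,,\qquad
\sg_{j}=\lambda_{j}d\tau^{2}+\lambda_{j}^{-1}\gamma\,.
\end{equation}
We take $\rho=\sqrt{R_{j}-m_{j}}$ and $\tau/(4m_{j})$ as polar coordinates on
$\mathbb{R}^{2}$. Then $\cU_{j}$ becomes the smooth Riemannian Schwarzschild
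metric on $\mathbb{R}^{2}\times S^{2}$, with $f_{j}=0$. Regularity of $\cU$ at this
horizon will mean regularity of the $O(2)$-invariant pair $(\sg_{j},f_{j})$ at the
axis $\rho=0$. It implies $|d\sqrt{\lambda_{j}}|=1/(4m_{j})$ there. There are only
two such sets of variables, $j=0$ and $j=1$, since all the outer holes share one.

We need an elementary fact about the axis. Let $u(\rho,x)$ be of H\"older class
$C^{l,1/2}$ and of parity $(-1)^{p}$ in $\rho$, with
$\partial_{\rho}^{i}u|_{\rho=0}=0$ for $i<p$, $i\leq l$. If $Y_{p}$ is a spherical
harmonic of degree $p$ on $S^{d-1}$, then $u(|y|,x)Y_{p}(y/|y|)$ is $C^{l,1/2}$ on
$\mathbb{R}^{d}\times S^{2}$, with norm controlled by that of $u$. This is clear
for $l=0$. It follows in general by induction, because a $y$-derivative produces
the terms $(u'-pu/\rho)Y_{p+1}$ and, if $p>0$, $(u'+(p+d-2)u/\rho)Y_{p-1}$. These
satisfy the same hypotheses with $l-1$ in place of $l$.

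Drop the label $j$, restrict invariant tensors to a line through the origin of
$\mathbb{R}^{2}$, and apply this fact with $p\leq2$. We find that
$\lambda/\rho^{2}$ and the metric
$\sg^{(8)}=\lambda^{-1}\gamma+16m_{j}^{2}\lambda\,d\Omega_{(5)}^{2}$ on
$\mathbb{R}^{6}\times S^{2}$ are as regular as $\sg$. Invariant functions have
equivalent H\"older norms in 4 and 8 dimensions. Finally, if
\begin{equation}
\vartheta\equiv\lambda^{-1}d(\lambda^{2}f)=\lambda\,df+2f\,d\lambda\,,
\end{equation}
then $|\vartheta|_{\sg}^{2}/\rho^{2}$ has only one derivative less than $(\sg,f)$.

\emph{Function spaces.} Let $\varrho=\min_{j}R_{j}$. A first-order variation
$w=(\dot\gamma,\dot z)$ of $\bar\cU$ induces variations $(h,\dot f)$ of
$(\sg_{j},f_{j})$. Its norm $\|w\|_{l,a}$ is the supremum of $\varrho^{a}$ times
the scale-invariant $C^{l,1/2}$ norm of its Cartesian components on balls of
radius $\varrho/10$. In the regions $R_{j}\leq R_{*}$ we use instead the
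4-dimensional $C^{l,1/2}$ norm of $(h,\dot f)$. We call the resulting space
$C^{l}_{a}$, use the same notation for vector fields, and fix $\nu=3/4$.

Let $\pi_{0}$ be a smooth cutoff depending on $|x|/L$, equal to $1$ for
$|x|\leq L/4$ and to $0$ for $|x|\geq L/2$, and let $\pi_{1}=1-\pi_{0}$. For small
$w\in C^{3}_{\nu}$, adding $(h,\dot f)$ to $(\bar\sg_{i},\bar f_{i})$ defines a
field $\cU^{(i)}(w)$ on the support of $\pi_{i}$. We set
$\cU(w)=\pi_{0}\cU^{(0)}(w)+\pi_{1}\cU^{(1)}(w)$. This is a pointwise chart whose
differential at $w=0$ is the identity. We use its differential to identify
variations of $\cU(w)$ with variations of $\bar\cU$.

\emph{The gauge.} Following DeTurck \cite{DeTurck}, we define
\begin{equation}
W_{i}^{\mu}=\sg_{i}^{\kappa\lambda}
\big[\Gamma^{\mu}_{\kappa\lambda}(\sg_{i})-\Gamma^{\mu}_{\kappa\lambda}(\bar\sg_{i})\big]\,,
\qquad W=\sum_{i=0,1}\pi_{i}W_{i}\,,\qquad\Lambda=\sum_{i=0,1}\pi_{i}\lambda_{i}\,,
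\end{equation}
and, regarding $\cR$ as a variation of $\cU$,
\begin{equation}
\cP(w)=\Lambda\cR-\tfrac12\cL_{W}\cU\,.
\end{equation}
Away from the horizons, $W^{a}=\Lambda\gamma^{bc}\Gamma^{a}_{bc}(\gamma)$ plus
terms without derivatives of the unknowns. Thus $\cP$ has the principal part
$-\frac12\Lambda\gamma^{bc}\partial_{b}\partial_{c}$. Where $\pi_{i}=1$, we can use
the identity
$\Ric(\sg)=\Ric(\gamma)-2dU^{2}-\lambda\,\Delta U\,(2\lambda d\tau^{2}-\sg)$, with
$\lambda=e^{2U}$, to write its components along $\sg$ and $f$ as
\begin{equation}\label{eq:P4}
\begin{aligned}
\cP^{\sg}&=\Ric(\sg)-\tfrac12\cL_{W}\sg-\tfrac12\vartheta\otimes\vartheta
-\tfrac12|\vartheta|_{\sg}^{2}(2\lambda d\tau^{2}-\sg)\,,\\
\cP^{f}&=-\tfrac12\big(\Delta^{(8)}f-2|\vartheta|_{\sg}^{2}f+W(f)\big)\,.
\end{aligned}
\end{equation}
Here $\Delta^{(8)}f=\Delta_{\sg}f+2\langle d\ln\lambda,df\rangle_{\sg}$ is the
Laplacian of $\sg^{(8)}$. As $\rho^{2}d\tau$ is a smooth 1-form, the fact proved
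above shows that all these terms are regular at the axis. Hence $\cP$ is a smooth
map from a ball in $C^{3}_{\nu}$ to $C^{1}_{\nu+2}$. Its second differential is
uniformly bounded, because each term contains a total of two derivatives and
$\varrho^{-\nu}$ is bounded.

At $w=0$ we have $W=0$. The error $\cR(\bar\cU)$ vanishes for $R_{j}\leq R_{*}$ and
is $O(1/L)$ for $R_{*}\leq R_{j}\leq2R_{*}$. Elsewhere each of its terms involves
two different holes and is $O(L^{-1}\varrho^{-3})$. The same holds for the scaled
derivatives, so
\begin{equation}\label{eq:error}
\|\cP(0)\|_{1,\nu+2}\leq C/L\,.
\end{equation}

\head{5. The linearized problem.} About flat space, $\cP$ linearizes to $-\frac12$
times the flat Laplacian, whatever the $\pi_{i}$ are. About a single hole it
linearizes to $\frac12(\Delta_{L}h,-\Delta^{(8)}\dot f)$, where $\Delta_{L}$ is the
Lichnerowicz operator of the Riemannian Schwarzschild metric.

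On invariant fields, the latter operators are formally self-adjoint elliptic
systems asymptotic to the Laplacian of $\mathbb{R}^{3}$. For $0<a<1$ such a system
is Fredholm from $C^{l+2}_{a}$ to $C^{l}_{a+2}$, and its range is the annihilator
of the homogeneous solutions that are $O(R^{a-1})$ \cite{Fredholm}. By the maximum
principle, $\Delta^{(8)}$ and the rough Laplacian on vector fields have no decaying
solutions, so they are invertible. The operator $\Delta_{L}$ does have a kernel.
In the following calculation the hole is at the origin and its mass is called $m$.

\emph{The kernel.} The coordinates $x^{a}$, with $|x|=R$, are harmonic functions
for the Schwarzschild metric. Their Hessians are therefore traceless,
divergence-free, annihilated by $\Delta_{L}$, and $O(R^{-2})$. We claim that
\emph{every $O(2)$-invariant solution of $\Delta_{L}h=0$ with $h=O(R^{-a})$,
$0<a<1$, has the form $\nabla\nabla(v\cdot x)$ with $v$ constant.}

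The 1-form $\dv h-\frac12d\tr h$ is harmonic and decays, so it vanishes. Thus $h$
solves the linearization of the static equations $\Ric(\gamma)=2dU^{2}$,
$\Delta U=0$. We use a linearized version of Israel's argument \cite{Israel}. Let
$u=|dU|$, and let $\mathsf{H}$, $\II^{\circ}$ and $d^{T}$ be the mean curvature,
the traceless second fundamental form and the tangential derivative of the level
sets of $U$. Bochner's formula and the relation $u\mathsf{H}=-\mathsf{n}(u)$ give
\begin{equation}
\Delta\sqrt{u}-u^{2}\sqrt{u}
=\tfrac12u^{-3/2}\left(\tfrac12|d^{T}u|^{2}+u^{2}|\II^{\circ}|^{2}\right).
\end{equation}
The right-hand side vanishes to second order at Schwarzschild. Moreover,
$\Delta\sinh U=u^{2}\sinh U$. Now consider
\begin{equation}
P=\frac{\sqrt{u}}{|\sinh U|}\,,\qquad
P^{2}=\frac{4|d\sqrt{\lambda}|_{\sg}}{(1-\lambda)^{2}}\,.
\end{equation}
It takes the constant value $m^{-1/2}$ on Schwarzschild, so its variation is gauge
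invariant and satisfies $\dv(\sinh^{2}U\,d\dot P)=0$. Regularity of $h$ gives
$\dot P=0$ at the axis, and the decay of $h$ gives $\dot P=O(R^{1-a})$. The
function $R$ solves the same equation. The maximum principle then gives
$|\dot P|\leq\epsilon R$ for every $\epsilon>0$, and $\dot P=0$.

In $R>m$, subtract a Lie derivative from $h$ so that $\dot U=0$ and $\dot\gamma$
has no mixed radial--angular components. This only requires an integration in $R$.
Now $\dot P=0$ implies $\dot u=0$, whence $\dot\gamma_{RR}=0$ and
$\dot{\mathsf{H}}=0$. By the Codazzi equation, the variation of $\II^{\circ}$ is a
transverse traceless tensor on a round sphere, so it vanishes. It follows that
$\dot\gamma=(R^{2}-m^{2})\Sigma$, with $\Sigma$ a fixed tensor on $S^{2}$. By the
Gauss equation, $\Sigma$ does not change the curvature of the round metric. Write
$\Sigma$ as a Lie derivative plus a conformal variation with factor $\phi$. Then
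$(\Delta_{S^{2}}+2)\phi=0$, so the second part is generated by a conformal Killing
vector. Hence $h=\cL_{X}\sg$ off the axis, with $X$ invariant.

The pair $(X,\nabla X)$ obeys the linear system
$\nabla\nabla X=\mathrm{Riem}*X+\nabla h$, written schematically, whose
coefficients are smooth. By Gr\"onwall's inequality the pair is locally bounded,
and hence Lipschitz, near the axis, which has codimension 2. The system then shows
that it extends smoothly. Since $\mathrm{Riem}=O(R^{-3})$, the same system gives
$X=O(R)$ and $\partial\partial X=O(R^{-1-a})$. Thus $\partial X$ tends to a
constant matrix, which is antisymmetric because $h\to0$. After subtracting a
rotation, $X=O(R^{1-a})$. The condition $\dv h-\frac12d\tr h=0$ says that $X$ is
harmonic. Its Cartesian components therefore have flat Laplacian $O(R^{-2-a})$,
and $X=v+O(R^{-a})$. The harmonic field $X-\nabla(v\cdot x)$ decays, so it
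vanishes. This proves the claim.

\emph{A uniform inverse.} No non-zero vector is fixed by $G$, and the only vectors
fixed by the stabilizer of $e_{1}$ are its multiples. For invariant sources there
is thus no obstruction at the central hole, and just one at each outer hole. At
the first outer hole it is
\begin{equation}
Z=\nabla\nabla\big(e_{1}\cdot(x-Le_{1})\big)\,.
\end{equation}
Choose a non-zero bump function $\eta_{*}(R_{1})\geq0$ supported in
$1<R_{1}<R_{*}$. Let $\zeta$ be the $G$-invariant variation that equals
$(h,\dot f)=(\eta_{*}Z,0)$ near that hole and vanishes away from the outer holes.
We claim that, for large $L$, the map $(w,\mu)\mapsto\cP'(0)w-\mu\zeta$ from
$C^{3}_{\nu}\times\mathbb{R}$ to $C^{1}_{\nu+2}$ has a uniformly bounded right
inverse.

Take smooth functions with $\xi_{\infty}^{2}+\sum_{j}\xi_{j}^{2}=1$, where
$\xi_{j}$ is a function of $\ln R_{j}/\ln L$, equal to $1$ for
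$R_{j}\leq L^{1/4}$ and to $0$ for $R_{j}\geq L^{1/2}$. Their scaled derivatives
are $O(1/\ln L)$. Given a source $y$, solve the single-hole problems with sources
$\xi_{j}y$, using multiples of $\zeta$ to remove the obstruction. Solve the flat
problem with source $\xi_{\infty}y$ by the Newtonian potential. That solution is
$O(\varrho^{-\nu})$ uniformly in $L$, because
$\varrho^{-2-\nu}\leq\sum_{j}R_{j}^{-2-\nu}$ and $0<\nu<1$. Multiply each solution
by its cutoff $\xi$ and add the results.

The commutators with the cutoffs have norm $O(1/\ln L)$. The operator $\cP'(0)$
differs from its model by $O(1/L)$ on the support of $\xi_{j}$ and by
$O(L^{-1/4})$ on that of $\xi_{\infty}$. We have thus obtained a bounded right
inverse up to an error of norm $o(1)$, which a Neumann series removes.

Equation~(\ref{eq:error}) and the contraction principle now give, for all large
$L$ and all $\alpha$, a solution of
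\begin{equation}\label{eq:modified}
\cP(w)=\mu\zeta\,,\qquad\|w\|_{3,\nu}+|\mu|\leq C/L\,.
\end{equation}
We identify the spaces for different $\alpha$ through
$\dot z\mapsto e^{-i\alpha\pi_{0}}\dot z$. Every step is then continuous in
$\alpha$, and so is the solution. The solution is smooth by Schauder theory,
applied at the axis to Eqs.~(\ref{eq:P4}) in 4 and 8 dimensions respectively.

\head{6. The balance of forces.} It remains to choose $\alpha$ so that $\mu$ and
$W$ vanish. The Bianchi identity reads $\mathcal{B}(\cR)=0$, where
\begin{equation}
\mathcal{B}(\dot\gamma,\dot z)=\dv\dot\gamma-\tfrac12d\tr\dot\gamma
-4\,\mathsf{p}(\dot z,dz)\,.
\end{equation}
Applying it to Eq.~(\ref{eq:modified}) gives
\begin{equation}
\mathcal{Q}W\equiv\Lambda\,\mathcal{B}(\Lambda^{-1}\cL_{W}\cU)
=-2\mu\Lambda\,\mathcal{B}(\Lambda^{-1}\zeta)\,.
\end{equation}
Where $\pi_{i}=1$, the left-hand side is the regular expression
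$\Delta_{\sg}W^{\flat}+\Ric(\sg)(W,\cdot)-\vartheta(W)\vartheta$. Thus
$\mathcal{Q}$ is $o(1)$-close to the Schwarzschild rough Laplacian on the support
of $\xi_{j}$, and to the flat Laplacian on that of $\xi_{\infty}$. These models are
invertible. Applying their inverses to the fields $\xi W$ and adding, we get
$\|W\|_{2,\nu}\leq C\|\mathcal{Q}W\|_{0,\nu+2}+o(1)\|W\|_{2,\nu}$. For large $L$,
therefore,
\begin{equation}\label{eq:W}
\|W\|_{2,\nu}\leq C|\mu|\,.
\end{equation}

Fix $\varepsilon<1/2$ with $2\varepsilon$ smaller than all the distances
$|e_{i}-e_{j}|$. Let $X=e_{1}+O(1/R_{1})$ be the Schwarzschild gradient of
$e_{1}\cdot(x-Le_{1})$, so that its Lie derivative of the Schwarzschild metric is
$2Z$. We measure the force on the first hole by the surface integral
\begin{equation}
\mathcal{I}(\alpha)=\oint_{R_{1}=\varepsilon L}\hat{\mathsf{E}}(X,\mathsf{n})\,dS\,,
\qquad\hat{\mathsf{E}}=\mathsf{E}-\tfrac12(\tr\mathsf{E})\gamma\,,
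\end{equation}
and evaluate it in two ways.

First, on this sphere Eq.~(\ref{eq:modified}) gives $\gamma=\delta+O(L^{-1-\nu})$
and $z=z_{0}+O(L^{-1-\nu})$, where $z_{0}=\sum_{j}m_{j}e^{i\alpha_{j}}/R_{j}$. Each
derivative gains a factor $1/L$. The linearized Einstein tensor contracted with
$e_{1}$ has zero flux through the sphere, as one sees by extending the
perturbation smoothly inside and using the flat Bianchi identity. Up to
$O(L^{-2-\nu})$, only the flat stress tensor of $z_{0}$ remains:
\begin{equation}
-2\oint\Big[\mathrm{Re}\big(\partial_{e_{1}}z_{0}\,\partial_{\mathsf{n}}z_{0}^{*}\big)
-\tfrac12|dz_{0}|^{2}\,e_{1}\cdot\mathsf{n}\Big]dS
=8\pi\,\mathrm{Re}\,\partial_{e_{1}}\big(z_{0}-R_{1}^{-1}\big)\Big|_{x=Le_{1}}\,.
\end{equation}
Since $e_{1}\cdot(e_{1}-e_{j})=\frac12|e_{1}-e_{j}|^{2}$ for $j\geq2$, this gives
\begin{equation}\label{eq:force}
\mathcal{I}(\alpha)=-8\pi L^{-2}\big(\sigma+m\cos\alpha+O(L^{-\nu})\big)\,.
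\end{equation}

Second, the Bianchi identity implies
$\dv[\hat{\mathsf{E}}(X,\cdot)]=\frac12\langle\!\langle\cR,\cL_{X}\cU\rangle\!\rangle$,
where
\begin{equation}
\begin{aligned}
\langle\!\langle w,w'\rangle\!\rangle
&=\langle\dot\gamma,\dot\gamma'\rangle-\tfrac12\tr\dot\gamma\tr\dot\gamma'
+8\,\mathsf{p}(\dot z,\dot z')\\
&=\langle h,h'\rangle_{\sg}-\tfrac12\tr_{\sg}h\,\tr_{\sg}h'
+2(\lambda\dot f+2f\dot\lambda)(\lambda\dot f'+2f\dot\lambda')\,.
\end{aligned}
\end{equation}
The flux through the horizon vanishes, since $\hat{\mathsf{E}}$ is bounded with
respect to $\sg$ and the flux carries a factor $\sqrt{\lambda}$. With
$dv=\lambda^{-1}dv_{\gamma}$, the 4-volume per unit $\tau$, we obtain
\begin{equation}
\mathcal{I}=\tfrac12\int_{R_{1}\leq\varepsilon L}
\big\langle\!\big\langle\tfrac12\cL_{W}\cU+\mu\zeta\,,\,\cL_{X}\cU
\big\rangle\!\big\rangle\,dv\,.
\end{equation}
In this region $\cU-\cU_{1}=O(L^{-1})$, with first derivatives
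$O(L^{-1}R_{1}^{-1})$. By Eq.~(\ref{eq:W}), the first argument of the pairing is
$O(|\mu|R_{1}^{-1-\nu})$. Replacing $\cU$ by $\cU_{1}$ everywhere therefore changes
the integral by at most
\begin{equation}
C|\mu|L^{-1}\int_{1}^{L}R^{-\nu}dR\leq C'|\mu|L^{-\nu}\,.
\end{equation}
After this replacement the second argument is $(2Z,0)$. As $Z$ is traceless and
divergence-free, the term containing $W$ integrates to
$\oint Z(W,\mathsf{n})=O(|\mu|L^{-\nu})$. Hence
\begin{equation}\label{eq:force2}
\mathcal{I}(\alpha)=\mu\Big(\int\eta_{*}|Z|^{2}dv+O(L^{-\nu})\Big)\,,
\end{equation}
where the integral is a fixed positive number.

Because $m>\sigma$, Eq.~(\ref{eq:force}) shows that the continuous function
$\mathcal{I}$ has opposite signs at $0$ and $\pi$. It vanishes at some $\alpha$
with
\begin{equation}\label{eq:balance}
\cos\alpha=-\sigma/m+O(L^{-\nu})\,.
\end{equation}
For this $\alpha$, Eq.~(\ref{eq:force2}) gives $\mu=0$ and Eq.~(\ref{eq:W}) gives
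$W=0$. Then $\cR=0$, and we have an exact solution of
Eq.~(\ref{eq:R}).\footnote{As a check, for $n=2$ and $\alpha=\pi$ the balance
condition gives $m=\sigma=1/4$. This is the large-separation limit of the charge
ratio in the explicit three-center solution of Ref.~\cite{BNS}.}

\head{7. The four-dimensional spacetime.} We now apply the Ehlers rotation
$z\to e^{i\omega}z$, with $\omega\in(-\pi,0)$, and read off $\lambda$, $\chi$ and
$F$ from the rotated field. Four things remain to be checked.

\emph{The horizons.} Let $\phi=(\omega+\alpha_{j})/2\in(-\pi/2,\pi/2)$ and
$D=|\cos\phi-i\cE_{j}\sin\phi|^{2}$. Near the $j$th hole,
\begin{equation}\label{eq:rotated}
\lambda=\frac{\lambda_{j}}{D}\,,\qquad g=D\,\frac{\gamma}{\lambda_{j}}\,,\qquad
\chi=-\tan\phi+\frac{\lambda_{j}^{2}f_{j}+|\cE_{j}|^{2}\tan\phi}{D}\,.
\end{equation}
The function $D$ is smooth and even in $\rho$, and equals $\cos^{2}\phi>0$ on the
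horizon. Hence $g$ and $\lambda$ satisfy (H), with
$\kappa_{j}=1/(4m_{j}\cos^{2}\phi)$. Moreover, $\chi+\tan\phi$ is $\rho^{4}$ times
a smooth even function. The closed 2-form $F=-\lambda^{-3/2}\star_{g}d\chi$ is
therefore smooth and even, which means that it is smooth up to the boundary in the
coordinate $\rho^{2}=R_{j}-m_{j}$.

\emph{Infinity.} Fix $L$. We know that $\cU-\cU_{\rm flat}=O(r^{-3/4})$, with
three derivatives. The condition $W=0$ says that the flat divergence of
$\gamma-\frac12(\tr_{\delta}\gamma)\delta$ is $O(r^{-5/2})$. The field equations
then show that the flat Laplacians of $z$ and $\gamma$ are $O(r^{-7/2})$.
Consequently, before the rotation,
\begin{equation}
z=q/r+O(r^{-3/2})\,,\qquad\gamma_{ab}=\delta_{ab}+C_{ab}/r+O(r^{-3/2})\,,
\end{equation}
with constant $q$ and $C_{ab}$. The gauge condition forces
$C_{ab}=\frac12\delta_{ab}C_{cc}$, so $C_{ab}=0$. Thus (I) holds, with
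$M+iN=e^{i\omega}q$.

\emph{Removal of the strings.} We can compute $N_{j}$ on the sphere
$R_{j}=\varepsilon L$, where
$\chi=-2\,\mathrm{Im}(e^{i\omega}z_{0})+O(L^{-1-\nu})$. The result is a continuous
function of $\omega$, and uniformly
\begin{equation}
N_{j}=m_{j}\sin(\omega+\alpha_{j})+O(L^{-\nu})\,.
\end{equation}
By symmetry, $N_{1}=\dots=N_{n}$. By Eq.~(\ref{eq:balance}), $\alpha$ tends to a
limit $\alpha_{*}\in(0,\pi)$. The limit of $c_{1}N_{0}-c_{0}N_{1}$ takes the values
$\pm c_{1}m\sin\alpha_{*}$ at $\omega=0,-\pi$. So for large $L$ we can choose
$\omega$, bounded away from both endpoints, such that $c_{1}N_{0}=c_{0}N_{1}$. For
this choice $N_{1}<0$.

If $c_{1}<0$, put $\beta=8\pi N_{1}/c_{1}$. If $c_{1}>0$, first replace the rotated
$z$ by its complex conjugate, which reverses all the $N_{j}$. The horizon spheres
generate $H_{2}(B)$, so all the periods of $F$ lie in $\beta\mathbb{Z}$. Thus $F$
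is the curvature of a smooth connection on a circle bundle with Chern numbers
$c_{0},c_{1},\dots,c_{1}$, and Eq.~(\ref{eq:metric}) is a stringless NUT spacetime.

Since $\mathrm{Im}(e^{i\omega}q)=\sum_{j}N_{j}$ for every $\omega$, we have
$q=n+me^{i\alpha}+O(L^{-\nu})$, and $\arg q\in(0,\pi)$. If $c_{0}=-nc_{1}$, then
$N=0$. This forces $\omega=-\arg q$, and so $M=|q|>0$.

\emph{Killing vectors.} Suppose that, along a sequence $L\to\infty$, the
spacetimes had a second Killing vector $Y_{L}$. Rescale all lengths by $1/L$ and
consider a small coordinate ball away from the points $e_{j}$. There the metric
tends to the Minkowski metric. To first order in $1/L$, the electric and magnetic
parts of the Weyl tensor are the real and imaginary parts of a multiple of
$\partial_{a}\partial_{b}z$. Thus $L^{2}$ times the complex quadratic Weyl
invariant converges in $C^{1}$, along a subsequence, to a non-zero multiple of the
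following function $I$ or of its complex conjugate:
\begin{equation}
I=\partial_{a}\partial_{b}\hat z\,\partial_{a}\partial_{b}\hat z\,,\qquad
\hat z=\frac{me^{i\alpha_{*}}}{|x|}+\sum_{j=1}^{n}\frac{1}{|x-e_{j}|}\,.
\end{equation}

Choose $Y_{L}$ so that its 1-jet at a fixed point has unit coordinate norm and is
orthogonal to that of $\partial_{t}$. By the Killing transport equations, a
subsequence converges to a Poincar\'e generator $Y$ that is not a multiple of
$\partial_{t}$ and satisfies $Y(I)=0$. By analyticity this equation holds wherever
$x$ is not one of the $e_{j}$. Near $e_{j}$, $I$ is asymptotic to a non-zero
multiple of $|x-e_{j}|^{-6}$, so the spatial part of $Y$ vanishes at $x=e_{j}$ for
all $t$. This excludes boosts. It also excludes rotations and spatial
translations, because the $e_{j}$ are not collinear. Hence $Y$ is a multiple of
$\partial_{t}$, a contradiction. The proof of Result~B is complete.

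\head{8. Final remarks.} The solutions with $c_{0}=-nc_{1}$ are asymptotically
flat apart from the periodicity of time. They have positive mass and non-rotating
horizons, yet they are neither static nor axisymmetric. There is no conflict with
the staticity and uniqueness theorems \cite{SW,BM}, which use a regular spacelike
hypersurface joining the horizons to infinity. Here, by
Eq.~(\ref{eq:Kirchhoff}), strings must end on every outer horizon even though none
needs to reach infinity. The total Komar integral of these strings is negative and
is the same however they are drawn. For $c_{0}+nc_{1}=1$ we obtain instead
spacetimes with the asymptotic topology of Misner's.

The different phases of the holes are essential, for a reason that goes back to
Ref.~\cite{BMG}. If all the $\Phi_{i}$ coincide, an Ehlers rotation sets them to
zero while preserving (H) and (I). Equation~(\ref{eq:total}) then gives $\chi=0$.
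An asymptotically flat static vacuum exterior with non-degenerate horizons is
Schwarzschild \cite{BM}, so the original solution is locally Taub--NUT.

Our solutions are not given in closed form and are only shown to exist at large
separation. We have not studied their stability or their differentiability in $L$
and $m$. Like Misner's spacetime, they contain closed timelike curves.

\begin{thebibliography}{99}
\small
\bibitem{TNUT} A.~H.~Taub, Annals Math.\ \textbf{53} (1951) 472;
E.~Newman, L.~Tamburino and T.~Unti, J.\ Math.\ Phys.\ \textbf{4} (1963) 915.
\bibitem{Misner} C.~W.~Misner, J.\ Math.\ Phys.\ \textbf{4} (1963) 924.
\bibitem{HKM} R.~A.~Hennigar, D.~Kubiz\v{n}\'ak and R.~B.~Mann,
Phys.\ Rev.\ D \textbf{100} (2019) 064055, arXiv:1903.08668.
\bibitem{BGHK} A.~B.~Bordo, F.~Gray, R.~A.~Hennigar and D.~Kubiz\v{n}\'ak,
Class.\ Quant.\ Grav.\ \textbf{36} (2019) 194001, arXiv:1905.03785.
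\bibitem{BCGO} G.~Barbagallo, J.~L.~V.~Cerdeira, C.~G\'omez-Fayr\'en and
T.~Ort\'{\i}n, ``A note on the calculation of the Komar integral in the
Lorentzian Taub-NUT spacetime,'' arXiv:2505.15349.
\bibitem{GH} G.~W.~Gibbons and S.~W.~Hawking,
Commun.\ Math.\ Phys.\ \textbf{66} (1979) 291.
\bibitem{BMG} P.~Breitenlohner, D.~Maison and G.~W.~Gibbons,
Commun.\ Math.\ Phys.\ \textbf{120} (1988) 295.
\bibitem{CG} G.~Cl\'ement and D.~Gal'tsov, Phys.\ Lett.\ B \textbf{802} (2020)
135270, arXiv:1908.10617; ``The first law for stationary axisymmetric multi-black
hole systems,'' arXiv:2307.06282.
\bibitem{AE} A.~Awad and S.~Eissa, ``Lorentzian Taub-NUT spacetimes: Misner string
charges and the first law,'' arXiv:2206.09124; M.~Tharwat and A.~Awad,
``Kerr-NUT Thermodynamics: Misner Strings and Nut Charges,'' arXiv:2608.01152.
\bibitem{GK} D.~Gal'tsov and R.~Karsanov, ``Gravielectric and gravimagnetic fluxes
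in nutty black holes,'' arXiv:2605.09786.
\bibitem{BNS} G.~Bossard, H.~Nicolai and K.~S.~Stelle, ``Gravitational multi-NUT
solitons, Komar masses and charges,'' arXiv:0809.5218.
\bibitem{Clement} G.~Cl\'ement, ``The gravimagnetic dipole,'' arXiv:2010.14473.
\bibitem{Hintz} P.~Hintz, ``Gluing small black holes along timelike geodesics I:
formal solution,'' arXiv:2306.07409.
\bibitem{dS1} ``Static systems with many black holes and positive cosmological
constant,'' arXiv:2612.13691.
\bibitem{dS2} P.~G.~LeFloch and L.~Rozoy, ``Schwarzschild-de Sitter space is not
rigid,'' arXiv:2611.31019.
\bibitem{Ehlers} J.~Ehlers, PhD thesis, Hamburg University (1957);
R.~Geroch, J.\ Math.\ Phys.\ \textbf{12} (1971) 918.
\bibitem{DeTurck} D.~M.~DeTurck, J.\ Diff.\ Geom.\ \textbf{18} (1983) 157;
M.~Headrick, S.~Kitchen and T.~Wiseman, Class.\ Quant.\ Grav.\ \textbf{27} (2010)
035002, arXiv:0905.1822.
\bibitem{Fredholm} R.~B.~Lockhart and R.~C.~McOwen, Ann.\ Scuola Norm.\ Sup.\ Pisa
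\textbf{12} (1985) 409; R.~Bartnik, Commun.\ Pure Appl.\ Math.\ \textbf{39} (1986)
661. For H\"older spaces see R.~Mazzeo, Commun.\ Part.\ Diff.\ Eq.\ \textbf{16}
(1991) 1615.
\bibitem{Israel} W.~Israel, Phys.\ Rev.\ \textbf{164} (1967) 1776.
\bibitem{SW} D.~Sudarsky and R.~M.~Wald, Phys.\ Rev.\ D \textbf{47} (1993) R5209.
\bibitem{BM} G.~L.~Bunting and A.~K.~M.~Masood-ul-Alam,
Gen.\ Rel.\ Grav.\ \textbf{19} (1987) 147.
\end{thebibliography}

\end{document}
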